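\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\calclayout

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uM}{\underline{\mathcal{M}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\unmod}{\underline{\mathrm{mod}}\mbox{-}}
\newcommand{\ovmod}{\overline{\mathrm{mod}}\mbox{-}}
\newcommand{\uh}{\underline{\mathsf{h}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}

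\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{s}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Monomorphism categories without self-injectivity]{Monomorphism Categories of $n$-Cluster Tilting Subcategories without Self-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be an artin algebra and $\M$ an $n$-cluster tilting subcategory of $\mmod\La$. Asadollahi, Hafezi and Sadeghi introduced two functors $\Phi$ and $\Psi$ from the monomorphism category of $\M$ to $\mmod\uM$. For self-injective $\La$ they proved that $\Phi$ is full, dense and objective, and that $\Phi$ is stably the $n$-th syzygy of $\Psi$ when $\M$ is moreover $n\Z$-cluster tilting. We determine what happens over every artin algebra. Each of the three properties of $\Phi$ is characterized, and no two of them imply the third. With no hypothesis on $\La$ or $\M$, we express $\Phi$ stably through $\Psi$ and Auslander--Reiten translations. The syzygy formula holds for all $n\Z$-cluster tilting subcategories, and the exact sequence behind it characterizes them. For these subcategories, $\Phi$ is full, dense and objective if and only if every block of $\La$ is self-injective or a Nakayama algebra with radical square zero.
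\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be an artin algebra and let $\CS(\La)$ be its submodule category. Following Auslander \cite{Au}, one can view a morphism of $\La$-modules as a presentation of a functor on $\mmod\La$. For $\La=k[x]/\langle x^m\rangle$, Ringel and Zhang \cite{RZ} obtained in this way two functors from $\CS(\La)$ to the modules over the stable Auslander algebra. They proved that both are full, dense and objective, and that one is stably the syzygy of the other. Eir\'{\i}ksson \cite{E} extended this to representation-finite self-injective algebras. Lin \cite[Corollary 1.3]{L} established the resulting equivalences for Frobenius categories, and a version for large modules is studied in \cite{HAVZ}.

Asadollahi, Hafezi and Sadeghi \cite{AHS} carried the theory over to an $n$-cluster tilting subcategory $\M$ of $\mmod\La$. Let $\CS(\M)$ be the category of monomorphisms between objects of $\M$. Each object $f$ of $\CS(\M)$ extends to an $n$-exact sequence
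\begin{equation}\label{nexact}
0\lrt M_1\xrightarrow{\ f\ }M_2\lrt M^1\lrt\cdots\lrt M^{n-1}\xrightarrow{\ d\ }M^n\lrt0
\end{equation}
(where $M^0=M_2$), and their functors $\Phi,\Psi:\CS(\M)\to\mmod\uM$ are given by
\[\Phi(f)=\Coker\uM(-,f),\qquad \Psi(f)=\Coker\M(-,d).\]
The functor $\Psi$ is always full, dense and objective \cite[Theorem 4.1]{AHS}. The same is proved for $\Phi$ when $\La$ is self-injective \cite[Theorem 3.3.1]{AHS}. If $\La$ is self-injective and $\M$ is $n\Z$-cluster tilting, then \cite[Theorem 5.3]{AHS} gives
\begin{equation}\label{formula}
\underline{\Phi}\cong\Om^n_{\uM}\circ\underline{\Psi},
\end{equation}
where underlining indicates that values are taken in the stable category $\unmod\uM$.

The aim of this paper is to remove these hypotheses where that is possible, and to replace them by necessary and sufficient conditions where it is not. From now on $\La$ is any artin algebra and $n\geq1$.

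We begin with $\Phi$. Its essential image consists of the functors whose Auslander--Reiten translate vanishes on injective modules. It follows that $\Phi$ is dense if and only if every quotient of $\uM(-,D\La)$ is injective (Theorem \ref{dense}). It is full if and only if the cokernel of every indecomposable $f$ with $\Phi(f)\neq0$ has an injective projective cover, a condition that we also translate into $\mmod\oM$ (Theorem \ref{full}). Objectivity is decided by the minimal $\M$-approximations of the syzygies of these cokernels (Theorem \ref{objective}). Any one of the three properties can fail while the other two hold.

Next we compare the two functors. Let $\sigma:\mmod\uM\to\mmod\oM$ be the equivalence induced by the $n$-Auslander--Reiten translation. Let $i_\rho$ take the largest subfunctor vanishing on projective modules, and let $\tau$ be the Auslander--Reiten translation of $\mmod\uM$. Theorem \ref{ARcomparison} states that, for all $\La$ and $\M$,
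\[\underline{\Phi}\cong\tau^{-1}\circ i_\rho\circ\sigma\circ\Psi .\]
Theorem \ref{syzygy} states that the complex
\begin{equation}\label{complex}
0\lrt\Phi(f)\lrt\uM(-,M^1)\lrt\cdots\lrt\uM(-,M^n)\lrt\Psi(f)\lrt0
\end{equation}
is exact for all sequences \eqref{nexact} if and only if $\M$ is $n\Z$-cluster tilting. So \eqref{formula} does not require self-injectivity. For instance, it holds whenever $\La$ has global dimension at most $n$. As a bare isomorphism of functors, \eqref{formula} is strictly weaker than the $n\Z$-condition. We characterize it in Corollary \ref{bare}.

Our main application is a classification (Theorem \ref{classification}). If $\M$ is $n\Z$-cluster tilting, then $\Phi$ is full, dense and objective if and only if it is dense, and this happens if and only if every block of $\La$ is self-injective or a Nakayama algebra with radical square zero. For $n=1$ this gives the exact range of validity of the equivalence induced by $\Phi$ in \cite{RZ,E}. For general $\M$ we obtain criteria but not a list of algebras. Example \ref{nakayama} shows that the list would have to be longer.

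Several ingredients come from earlier work. The auxiliary functor of Section \ref{SecXi} is due to Lin \cite{L}. Turning a morphism into a monomorphism by adding an injective envelope is a device of Ringel and Schmidmeier \cite{RS}. Theorem \ref{ARcomparison} rests on Iyama's duality \cite{I} in the form of the higher defect formula \cite{JK}. The sufficiency part of Theorem \ref{syzygy} is close in spirit to Kvamme's $(n+2)$-angles in left triangulated categories \cite{K}, and the whole theorem should be compared with the triangulated result \cite[Proposition 3.6]{IO} of Iyama and Oppermann.

The paper is organized as follows. Section \ref{SecPre} collects the background. Section \ref{SecXi} treats a variant of $\Phi$ defined modulo injectives. The three criteria for $\Phi$ are proved in Section \ref{SecPhi}, and the comparison theorems in Section \ref{SecComp}. Section \ref{SecApp} contains the classification and the examples.

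\section{Preliminaries}\label{SecPre}

Modules are finitely generated right modules, and $D$ is the usual duality. We write $P(X)$ and $I(X)$ for the projective cover and the injective envelope of a module $X$, and $\Om X$ for the kernel of $P(X)\to X$. The algebra $\La$ is \emph{QF-3} if $I(\La)$ is projective. In that case $I(\La)$ is a faithful projective-injective module. Hence every injective module is a quotient of a projective-injective one, and $I(X)$ is projective for every submodule $X$ of a projective module.

\begin{s}\label{higher}{\sc Higher homological algebra.}
Throughout, $\M$ is an $n$-cluster tilting subcategory of $\mmod\La$. This means that $\M$ is functorially finite and equals both
\[\{X\mid\Ext^i_\La(\M,X)=0\text{ for }0<i<n\}\quad\text{and}\quad\{X\mid\Ext^i_\La(X,\M)=0\text{ for }0<i<n\}.\]
For a functorially finite subcategory containing $\La$ and $D\La$, the first equality suffices \cite[Proposition 2.2.2]{I}. The quotients of $\M$ by the projective and by the injective modules are $\uM$ and $\oM$. We use the following facts from \cite[Section 2]{I} and \cite[Section 3]{J}.

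Iterated minimal right $\M$-approximations give every module a resolution of length at most $n-1$. Every monomorphism in $\M$ extends to an exact sequence \eqref{nexact} with terms in $\M$. Any such sequence is $n$-exact: for $X\in\M$, the functors $\M(X,-)$ and $\M(-,X)$ preserve its exactness except at the last nonzero term. Morphisms in $\CS(\M)$ extend to morphisms of these sequences. Finally, $\tau_n=D\Tr\Om^{n-1}$ is an equivalence $\uM\to\oM$, and there are natural isomorphisms
\begin{equation}\label{duality}
\Ext^n_\La(X,Y)\cong D\oM(Y,\tau_nX)\qquad(X,Y\in\M).
\end{equation}

The subcategory $\M$ is \emph{$n\Z$-cluster tilting} if $\Om^n\M\subseteq\M$, or equivalently $\Om^{-n}\M\subseteq\M$ \cite[Definition-Proposition 2.15]{IJ}. This is automatic if $n=1$ or if $\La$ has global dimension at most $n$.
\end{s}

\begin{s}\label{functors}{\sc Functor categories.}
Let $\CC$ be $\uM$ or $\oM$, and let $\mmod\CC$ be the category of finitely presented contravariant functors on $\CC$. We regard its objects as functors on $\M$. The category $\CC$ is a dualizing variety (see \cite{AR,AS} and \cite[Section 2.4]{L}). Thus $\mmod\CC$ is an abelian Krull--Schmidt category with projective covers and injective envelopes. Its projective and injective objects are the functors $\CC(-,X)$ and $D\CC(X,-)$. For indecomposable $X$ in $\CC$, the simple top of $\CC(-,X)$ lies in $\mmod\CC$ and has injective envelope $D\CC(X,-)$.

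Let $\unmod\CC$ and $\ovmod\CC$ be the stable categories modulo projective and modulo injective functors. The Auslander--Reiten translation is the equivalence $\tau:\unmod\CC\to\ovmod\CC$ given, naturally in a morphism $g$ of $\CC$, by
\begin{equation}\label{tau}
\Coker\CC(-,g)\longmapsto D\Coker\CC(g,-).
\end{equation}
When we regard $\tau G$ as an object of $\mmod\CC$, we compute it from a minimal presentation of $G$. Any other presentation adds an injective summand. Every indecomposable non-injective functor has the form $\tau G$.

We write $\sigma:\mmod\uM\to\mmod\oM$ for the equivalence $F\mapsto F\circ\tau_n^{-1}$. For a functor $H$ on $\M$, let $i_\rho H$ be its largest subfunctor vanishing on projective modules. The functor $i_\rho$ is left exact, and $i_\rho D\M(X,-)=D\uM(X,-)$.
\end{s}

\begin{s}\label{mono}{\sc The monomorphism category.}
Morphisms in $\CS(\M)$ are commutative squares, written as pairs $(a,b)$. This is a Krull--Schmidt category in which every endomorphism of an indecomposable object is invertible or nilpotent. A \emph{kernel object} of an additive functor is an object sent to zero. The functor is \emph{objective} if every morphism sent to zero factors through a kernel object. So it is full, dense and objective precisely when it induces an equivalence from the quotient by its kernel objects \cite[Appendix]{RZ}.

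In \cite{AHS}, $\Phi$ is obtained by applying to $\Coker\M(-,f)$ the left adjoint of the inclusion $\mmod\uM\to\mmod\M$. This adjoint is right exact and sends $\M(-,X)$ to $\uM(-,X)$, which gives the description in the introduction. We use that $\Psi$ is full and dense; see \cite[Theorem 4.1]{AHS}, and \cite[Theorem 1.2]{L} for $n=1$.

Let $\M^{\leqslant1}$ be the full subcategory of $\mmod\La$ formed by the cokernels of objects of $\CS(\M)$. For a module $X$, put $\uh X=\underline{\Hom}_\La(-,X)|_{\M}$. Suppose that $n\geq2$. Then $\Ext^1_\La(\M,\M)=0$, so every map from an object of $\M$ to $\Coker f$ lifts to $M_2$. Therefore
\begin{equation}\label{PhiC}
\Phi(f)\cong\uh(\Coker f)\qquad(n\geq2).
\end{equation}
For the same reason $\Coker:\CS(\M)\to\M^{\leqslant1}$ is full. The morphisms that it sends to zero factor through objects $1:M\to M$ \cite[Theorem 3.1.3]{AHS}.
\end{s}

\begin{lemma}\label{radical}
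Let $g:A\to B$ be a morphism in $\M$ and $X$ an indecomposable summand of $B$. Assume that $g$ is radical, or that $X$ is not isomorphic to a summand of $A$. If $X$ is not projective, then $\Coker\uM(X,g)\neq0$. If $X$ is not injective, then $\Coker\oM(X,g)\neq0$.

In particular, an indecomposable object of $\CS(\M)$ is a kernel object of $\Phi$ if and only if it is an isomorphism or has projective target.
\end{lemma}

\begin{proof}
The inclusion $X\to B$ is not radical. A map $X\to B$ is radical if it factors through $g$, or through a module having no summand isomorphic to $X$. This proves the first part. For the second, note that a non-radical object of $\CS(\M)$ has a nonzero isomorphism as a direct summand.
\end{proof}

We denote by $\CU$ the subcategory of kernel objects of $\Phi$. Given \eqref{nexact} with $n\geq2$, put $K^1=\Coker f$, and let $K^i$ be the image of $M^{i-1}\to M^i$ for $2\leq i\leq n$. So $K^n=M^n$, and we have exact sequences
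\begin{equation}\label{short}
0\lrt K^i\lrt M^i\lrt K^{i+1}\lrt0\qquad(1\leq i\leq n-1).
\end{equation}
Recall from \cite{BM} that a short exact sequence $0\to A\to B\to C\to0$ induces a long exact sequence
\[\cdots\to\uh\Om A\to\uh\Om B\to\uh\Om C\to\uh A\to\uh B\to\uh C.\]

\begin{lemma}\label{nZ}
Let $n\geq2$ and let $\M$ be $n\Z$-cluster tilting. Then $\uh\Om K^i=0$ for $2\leq i\leq n$. Moreover, some morphism $\Om^nM^n\to\Om K^1$ induces an epimorphism $\uh\Om^nM^n\to\uh\Om K^1$.
\end{lemma}

\begin{proof}
Let $X,Y\in\M$ and $0<j<n$. Since $\Ext^l_\La(X,\La)=0$ for $0<l<n$, the connecting maps give injections
\[\Ext^1_\La(X,\Om^{j+1}Y)\hookrightarrow\Ext^2_\La(X,\Om^{j+2}Y)\hookrightarrow\cdots\hookrightarrow\Ext^{n-j}_\La(X,\Om^nY)=0.\]
So every map $X\to\Om^jY$ lifts to $P(\Om^jY)$, that is, $\uh\Om^jY=0$. By \eqref{short}, the connecting map $\uh\Om^{j+1}K^{l+1}\to\uh\Om^jK^l$ is therefore onto for $0<j,l<n$. Composing these maps gives an epimorphism $\uh\Om^{n-i+1}M^n\to\uh\Om K^i$ for $1\leq i\leq n$. Its source vanishes when $i\geq2$.
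\end{proof}

\section{The functor $\Xi:\CS(\M)\lrt\mmod\oM$}\label{SecXi}

Define $\Xi(f)=\Coker\oM(-,f)$. If $\La$ is self-injective, then $\Xi=\Phi$. The next result is Lin's \cite[Theorem 1.2(b) and Section 3.2]{L}, up to duality. We recall the short proof.

\begin{proposition}\label{Xi}
The functor $\Xi$ is full, dense and objective.
\end{proposition}

\begin{proof}
For $g:A\to B$ in $\M$ and an injective envelope $i:A\to I(A)$, the monomorphism $[g\ \ i]^t:A\to B\oplus I(A)$ is sent to $\Coker\oM(-,g)$. So $\Xi$ is dense.

Let $f:M_1\to M_2$ and $f':M_1'\to M_2'$ be objects of $\CS(\M)$. A morphism $\Xi(f)\to\Xi(f')$ lifts to maps $a$ and $b$ with $bf-f'a=vu$, where $u$ has injective target. Write $u=hf$. Then $(a,b-vh)$ is a preimage, so $\Xi$ is full.

If $\Xi(a,b)=0$, then $b=f's+vu$, where $u:M_2\to I$ has injective target. The morphism $(sf,f's)$ factors through $1:M_1'\to M_1'$. Write the injective envelope of $M_1$ as $i=hf$. The difference $(a-sf,vu)$ is the composite of $(1,[u\ \ h]^t)$ and $(a-sf,[v\ \ 0])$. So it factors through the kernel object $[uf\ \ i]^t:M_1\to I\oplus I(M_1)$.
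\end{proof}

\section{The functor $\Phi:\CS(\M)\lrt\mmod\uM$}\label{SecPhi}

\subsection{Density}

\begin{theorem}\label{dense}
A functor $G\in\mmod\uM$ lies in the essential image of $\Phi$ if and only if $(\tau G)(D\La)=0$. Moreover, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\Phi$ is dense.
\item[$(ii)$] Every indecomposable $F\in\mmod\uM$ with $F(D\La)\neq0$ is injective.
\item[$(iii)$] Every quotient of $\uM(-,D\La)$ in $\mmod\uM$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
If $G=\Phi(f)$, then $\tau G$ is a summand of $D\Coker\uM(f,-)$. This functor vanishes at $D\La$ because $f$ is a monomorphism.

Conversely, suppose that $(\tau G)(D\La)=0$, and let $g:A\to B$ represent a minimal presentation of $G$. Then $\uM(g,I(A))$ is onto. So the injective envelope of $A$ can be written as $hg+vu$, where $u:A\to P$ has projective target. It follows that $f=[g\ \ u]^t:A\to B\oplus P$ is a monomorphism, and $\Phi(f)\cong G$.

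The equivalence of $(i)$ and $(ii)$ follows, since the indecomposable summands of the functors $\tau G$ are exactly the indecomposable non-injective functors. A nonzero quotient of $\uM(-,D\La)$ does not vanish at $D\La$, so $(ii)$ implies $(iii)$. Assume $(iii)$, and let $F$ be indecomposable with $F(D\La)\neq0$. There is a nonzero morphism $\uM(-,D\La)\to F$. Its image is injective, hence a summand of $F$, hence equal to $F$.
\end{proof}

\subsection{Fullness}

\begin{theorem}\label{full}
The following are equivalent, and they imply that $\La$ is QF-3.
\begin{itemize}
\item[$(i)$] $\Phi$ is full.
\item[$(ii)$] For every indecomposable $f\in\CS(\M)$ with $\Phi(f)\neq0$, the projective cover of $\Coker f$ is injective.
\item[$(iii)$] Both of the following hold.
\begin{itemize}
\item[$(a)$] If $X\in\M$ is indecomposable and $\oM(X,\La)\neq0$, then $I(X)$ is projective.
\item[$(b)$] If $G\in\mmod\oM$ is indecomposable and $G(\La)\neq0$, then $G$ is a quotient of $\oM(-,P)$ for some projective module $P$.
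\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
We first show that $(i)$ forces $\La$ to be QF-3. Let $e:\La\to I$ be the injective envelope. Both $e$ and $0\to I$ are sent to $\uM(-,I)$. Lifting the identity of this functor, we find $b:I\to I$ such that $be=0$ and $1-b$ factors through a projective module. Since $(1-b)e=e$, the map $1-b$ is an automorphism. Hence $I$ is projective.

$(i)\Rightarrow(ii)$. Let $f:M_1\to M_2$ be as in $(ii)$. Choose an epimorphism $p:P\to M_2$ with $P$ projective, and an injective envelope $j:P\to Q$. Then $Q$ is projective. Consider the monomorphism
\[f^+=\begin{bmatrix}f&p\\0&j\end{bmatrix}:M_1\oplus P\lrt M_2\oplus Q.\]
The functor $\Phi$ sends the inclusion $\iota:f\to f^+$ to an isomorphism. By fullness there is $r:f^+\to f$ with $\Phi(r\iota)=1$. As $\Phi(f)\neq0$, the endomorphism $r\iota$ is not nilpotent, so it is invertible. Thus $\Coker f$ is a summand of $\Coker f^+$. Since $p$ is onto, so is $Q\to\Coker f^+$. Therefore $P(\Coker f)$ is a summand of $Q$.

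$(ii)\Rightarrow(i)$. Let $\gamma:\Phi(f)\to\Phi(f')$ be a morphism, where $f':M_1'\to M_2'$. By additivity we may assume that $f'$ is indecomposable and $\Phi(f')\neq0$. Lift $\gamma$ to maps $a$ and $b$ with $bf-f'a=vu$, where $u:M_1\to P$ has projective target. Let $w:Q\to M_2'$ lift the projective cover of $\Coker f'$. Then $[f'\ \ w]$ is onto, so $v=f's+wt$ for some $s$ and $t$. Since $Q$ is injective, $tu=hf$ for some $h$. We get
\[(b-wh)f=f'(a+su),\]
and $\Phi(a+su,b-wh)=\gamma$ because $Q$ is projective.

$(i),(ii)\Rightarrow(iii)$. We claim that an indecomposable $f:M_1\to M_2$ with $\Xi(f)(\La)\neq0$ has projective target. Suppose not. Since $f$ is not an isomorphism, Lemma \ref{radical} gives $\Phi(f)\neq0$. By $(ii)$ there is $w:Q\to M_2$ with $Q$ injective and $[f\ \ w]$ onto. Then $\Xi(f)(\La)=0$, a contradiction.

By Proposition \ref{Xi}, every indecomposable $G$ is isomorphic to $\Xi(f)$ for an indecomposable $f$. So the claim proves $(b)$.

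For $(a)$, let $h:X\to\La$ not factor through an injective module. Then $X$ is not injective. As $\La$ is QF-3, we may assume that $X$ is not projective. Let $i$ be the injective envelope of $X$. The object $[h\ \ i]^t:X\to\La\oplus I(X)$ is the direct sum of an indecomposable $f:X\to M_2$ and an object with source zero. We have $M_2\in\add(\La\oplus D\La)$, so $f$ is radical. Since $h$ factors through $f$, the module $M_2$ has a non-injective indecomposable projective summand. Hence $\Xi(f)(\La)\neq0$ by Lemma \ref{radical}, and $M_2$ is projective by the claim. So $X$ embeds in a projective module, and $I(X)$ is projective.

$(iii)\Rightarrow(ii)$. Applying $(a)$ to the non-injective indecomposable projective modules shows that $\La$ is QF-3. Let $f$ be indecomposable with $\Phi(f)\neq0$. If $\Xi(f)(\La)=0$, then $\Coker f$ is a quotient of an injective module. It is then a quotient of a projective-injective module, and we are done.

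Suppose that $G=\Xi(f)$ does not vanish at $\La$. Since $\Xi$ is full, $G$ has a local endomorphism ring. By $(b)$ we have $G\cong\Coker\oM(-,g)$ for some $g:N\to P$ with $P$ projective. Decompose $N$ into indecomposables, and discard those on which $g$ is zero in $\oM$. By $(a)$, the injective envelope $i:N\to I(N)$ now has projective target. Thus $f_1=[g\ \ i]^t$ satisfies $\Xi(f_1)\cong G$ and $\Phi(f_1)=0$. Lift the isomorphism $\Xi(f)\cong\Xi(f_1)$ and its inverse to morphisms $f\to f_1\to f$. Their composite is not nilpotent, so $f$ is a summand of $f_1$. This contradicts $\Phi(f)\neq0$.
\end{proof}

\subsection{Objectivity}

Let $C\in\M^{\leqslant1}$ and let $N\to\Om C$ be a minimal right $\M$-approximation. Choose a decomposition $N=N_0\oplus N_1$ in which $N_1$ collects the indecomposable summands that are injective and not projective. Put
\[K_C=\Ker(N_0\lrt\Om C).\]

\begin{theorem}\label{objective}
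The functor $\Phi$ is objective if and only if $I(K_C)$ is projective for every $C\in\M^{\leqslant1}$.
\end{theorem}

\begin{proof}
Let $n=1$. Then $K_C=0$, so we must show that $\Phi$ is objective. Let $(a,b):f\to f'$ be sent to zero. Then $b=f's+vu$, where $v:P\to M_2'$ has projective source. The morphism $(sf,f's)$ factors through $1:M_1'\to M_1'$. The difference $(a-sf,vu)$ factors through the pullback of $f'$ along $v$, which is a monomorphism with target $P$. Both objects are in $\CU$.

Now let $n\geq2$. By \ref{mono}, $\Phi$ is objective if and only if $\uh$ is objective on $\M^{\leqslant1}$. Fix $C\in\M^{\leqslant1}$ with projective cover $\pi:P\to C$. Let $g:N\to\Om C\subseteq P$ be the composite, and put $K=\Ker g$.

No indecomposable summand of $N_1$ embeds in $P$, so $g$ vanishes on $\soc N_1$. Hence $\soc K=\soc K_C\oplus\soc N_1$. Extend the injective envelope of $K_C$ to a map $j_0:N_0\to I(K_C)$, and put
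\[j=j_0\oplus1:N\lrt J=I(K_C)\oplus N_1.\]
Then $j$ maps $\soc K$ isomorphically onto $\soc J$, so $j|_K$ is an injective envelope. Therefore
\[f^\sharp=[g\ \ j]^t:N\lrt P\oplus J\]
belongs to $\CS(\M)$. Let $C^\sharp$ be its cokernel, and let $c:C^\sharp\to C$ be induced by $[\pi\ \ 0]$. We prove four statements.

(1) \emph{$\uh C^\sharp=0$ if and only if $I(K_C)$ is projective.} By \eqref{PhiC} we have $\uh C^\sharp\cong\Coker\uM(-,j_0)$. No non-projective indecomposable summand of $I(K_C)$ is a summand of $N_0$. So the statement follows from Lemma \ref{radical}.

(2) \emph{$\uh c=0$.} A map from an object of $\M$ to $C^\sharp$ lifts to $P\oplus J$. Its composite with $c$ therefore factors through $\pi$.

(3) \emph{Every $c':C'\to C$ in $\M^{\leqslant1}$ with $\uh c'=0$ factors through $c$.} Write $C'$ as the cokernel of $f':M_1'\to M_2'$. The composite $M_2'\to C'\to C$ factors through a projective module, so it equals $\pi u$ for some $u$. The map $uf'$ lands in $\Om C$, so $uf'=ga$ for some $a$. Since $J$ is injective, $ja=hf'$ for some $h$. Then $(a,[u\ \ h]^t):f'\to f^\sharp$ induces the required factorization.

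(4) \emph{$c$ is right minimal.} Suppose that $ce=c$. Lift $e$ to an endomorphism $(a,b)$ of $f^\sharp$, and write
\[b=\begin{bmatrix}\alpha&\beta\\\gamma&\delta\end{bmatrix}:P\oplus J\lrt P\oplus J.\]
Then $\pi\alpha=\pi$ and $\pi\beta=0$. So $\alpha$ is an automorphism, and $\beta=gs$ for some $s:J\to N$. Replace $(a,b)$ by $(a-sj,\,b-f^\sharp[0\ \ s])$. This does not change $e$ or $\alpha$, and it makes $\beta=0$. We now have
\[ga=\alpha g,\qquad ja=\gamma g+\delta j.\]
The map $\alpha$ restricts to an automorphism of $\Om C$, and $N\to\Om C$ is a minimal right approximation. So the first equation shows that $a$ is an automorphism with $a(K)\subseteq K$. By the second, $\delta j|_K=ja|_K$ is injective. As $j(K)$ is essential in $J$, the map $\delta$ is an automorphism. Hence so are $b$ and $e$.

If $I(K_C)$ is projective for all $C$, then (1) and (3) show that $\uh$ is objective. Conversely, suppose that $\uh$ is objective. By (2), $c=c_2c_1$ factors through a kernel object $C_0$. By (3), $c_2=cc_3$ for some $c_3$, and by (4), $c_3c_1$ is invertible. Thus $C^\sharp$ is a summand of $C_0$, and $I(K_C)$ is projective by (1).
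\end{proof}

\begin{corollary}\label{objcor}
The functor $\Phi$ is objective if $n=1$, or if $\La$ is QF-3 and $\M$ is $n\Z$-cluster tilting. In particular, for an $n\Z$-cluster tilting subcategory, $\Phi$ is objective whenever it is full.
\end{corollary}

\begin{proof}
The case $n=1$ was treated above. Let $n\geq2$ and $C=\Coker f$. By Lemma \ref{nZ}, there is a right $\M$-approximation $\Om^nM^n\oplus P(\Om C)\to\Om C$. Its source embeds in a projective module. Hence so do $N$ and $K_C$, and $I(K_C)$ is projective. The last statement follows from Theorem \ref{full}.
\end{proof}

\section{Comparison}\label{SecComp}

The first comparison needs no hypothesis.

\begin{theorem}\label{ARcomparison}
For every artin algebra $\La$ and every $n$-cluster tilting subcategory $\M$, there are natural isomorphisms
\[\tau\,\Xi(f)\cong\sigma\Psi(f)\ \text{ in }\ovmod\oM,\qquad \tau\,\Phi(f)\cong i_\rho\,\sigma\Psi(f)\ \text{ in }\ovmod\uM .\]
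In particular, if $\La$ is self-injective, then $\underline{\Phi}\cong\tau^{-1}\sigma\Psi$.
\end{theorem}

\begin{proof}
There is a natural exact sequence of functors on $\M$
\[0\lrt\Psi(f)\lrt\Ext^n_\La(-,M_1)\lrt\Ext^n_\La(-,M_2).\]
For $n=1$ it is part of the long exact sequence of \eqref{nexact}. For $n\geq2$, dimension shifting along \eqref{short} gives
\[\Psi(f)\cong\Ext^1_\La(-,K^{n-1})\cong\cdots\cong\Ext^{n-1}_\La(-,K^1)\]
on $\M$, and we apply the long exact sequence of $0\to M_1\to M_2\to K^1\to0$.

By \eqref{duality} we obtain $\sigma\Psi(f)\cong D\Coker\oM(f,-)$, which is the higher defect formula of \cite{JK}. In view of \eqref{tau}, this is the first isomorphism.

Every map from $M_1$ that factors through an injective module also factors through $f$. So $\Coker\oM(f,-)=\Coker\M(f,-)$, and the sequence
\[0\lrt\sigma\Psi(f)\lrt D\M(M_1,-)\lrt D\M(M_2,-)\]
is exact. Applying $i_\rho$ gives $i_\rho\sigma\Psi(f)\cong D\Coker\uM(f,-)$. By \eqref{tau}, this is the second isomorphism. If $\La$ is self-injective, then $i_\rho$ is the identity on $\mmod\oM=\mmod\uM$.
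\end{proof}

\begin{theorem}\label{syzygy}
For every artin algebra $\La$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\M$ is $n\Z$-cluster tilting.
\item[$(ii)$] The complex \eqref{complex} is exact for every $n$-exact sequence \eqref{nexact}.
\end{itemize}
In this case $\underline{\Phi}\cong\Om^n_{\uM}\circ\underline{\Psi}$.
\end{theorem}

\begin{proof}
Since $d$ is an epimorphism, $\Psi(f)=\Coker\uM(-,d)$. For $n=1$, condition $(i)$ always holds, and so does $(ii)$, by the exactness of $\uh M_1\to\uh M_2\to\uh M^1$. Let $n\geq2$.

$(i)\Rightarrow(ii)$. By Lemma \ref{nZ} and \eqref{short}, the sequence
\[0\lrt\uh K^i\lrt\uh M^i\lrt\uh K^{i+1}\]
is exact for $1\leq i\leq n-1$. For $i\leq n-2$ its last map is onto, because \eqref{nexact} is $n$-exact. For $i=n-1$ that map has cokernel $\Psi(f)$. Since $\uh K^1\cong\Phi(f)$ by \eqref{PhiC}, splicing these sequences gives $(ii)$.

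$(ii)\Rightarrow(i)$. Let $Y\in\M$ be indecomposable and not projective. Splice the projective cover of $Y$ with the minimal $\M$-resolution of $\Om Y$. This gives an $n$-exact sequence
\begin{equation}\label{minimal}
0\lrt M^{-1}\xrightarrow{\ f\ }M^0\lrt\cdots\lrt M^{n-1}\lrt Y\lrt0
\end{equation}
in which $M^{n-1}$ is projective and all maps are radical. By $(ii)$ and the definition of $\Phi(f)$, the sequence
\[\uh M^{i-1}\lrt\uh M^i\lrt\uh M^{i+1}\]
is exact for $0\leq i\leq n-2$. If $M^{i+1}$ is projective, then its first map is onto, so $M^i$ is projective by Lemma \ref{radical}. By descending induction, $M^0,\dots,M^{n-1}$ are projective. Hence $\Om^nY\cong M^{-1}\in\M$.

Finally, if \eqref{complex} is exact, it presents $\Phi(f)$ as an $n$-th syzygy of $\Psi(f)$. A morphism in $\CS(\M)$ extends to the $n$-exact sequences, and hence to the complexes \eqref{complex}. The comparison theorem for projective resolutions now shows that the isomorphism $\Phi(f)\cong\Om^n_{\uM}\Psi(f)$ in $\unmod\uM$ is natural.
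\end{proof}

We can also say when \eqref{formula} holds as a bare isomorphism of functors.

\begin{corollary}\label{bare}
The formula \eqref{formula} holds if and only if $\tau\,\Om^n_{\uM}\cong i_\rho\sigma$ as functors $\mmod\uM\to\ovmod\uM$. If $\La$ is self-injective, then the following hold.
\begin{itemize}
\item[$(i)$] The formula holds if and only if $\mmod\uM$ is a Frobenius category and $\sigma\Om_{\uM}^{-n-1}$ is a Serre functor of $\unmod\uM$.
\item[$(ii)$] For $n=2$, the formula holds if and only if $\M$ is $2\Z$-cluster tilting.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{ARcomparison}, the formula is equivalent to $\tau\Om^n_{\uM}\Psi\cong i_\rho\sigma\Psi$. Since $\Psi$ is full and dense, it can be cancelled.

$(i)$ Assume the formula. As $\Phi$ is dense, every functor is stably an $n$-th syzygy, so it embeds in a projective functor. Thus injective functors are projective. If $F$ is projective, then $\sigma F\cong\tau\Om^n_{\uM}F=0$ in $\ovmod\uM$, so $F$ is injective. Hence $\mmod\uM$ is Frobenius. In the Frobenius case, the Auslander--Reiten formula says that $\tau\Om_{\uM}^{-1}$ is a Serre functor. So $(i)$ follows from the first assertion and the uniqueness of Serre functors.

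$(ii)$ One direction is Theorem \ref{syzygy}. For the other, assume the formula and consider \eqref{minimal}. Here $\Psi(f)=\uM(-,Y)$ is projective, so $\Phi(f)$ is projective. Since $f$ is radical, $\uM(-,M^0)\to\Phi(f)$ is a projective cover, and hence an isomorphism. So $f=vu$ factors through a projective-injective module, and $u=hf$ for some $h$. Then $(1-vh)f=0$, so $1-vh$ factors through the radical map $M^0\to M^1$. Thus $vh$ is invertible and $M^0$ is projective. This gives $\Om^2Y\in\M$.
\end{proof}

\begin{remark}
The duality $D$ identifies the epimorphism category of $\M$ with the opposite of $\CS(D\M)$. It carries the functors $\Phi'$ and $\Psi'$ of \cite[Section 6]{AHS} to the functors $\Phi$ and $\Psi$ attached to $D\M$. So all results of this paper have counterparts for epimorphisms.
\end{remark}

\section{Applications}\label{SecApp}

We now find all algebras for which $\Phi$ induces an equivalence in the $n\Z$-cluster tilting case. We need an elementary lemma.

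\begin{lemma}\label{blocks}
Suppose that every indecomposable injective $\La$-module is projective or simple. Then every block of $\La$ is self-injective or a Nakayama algebra with radical square zero.
\end{lemma}

\begin{proof}
We may assume that $\La$ is basic, connected and not self-injective. Let $\rr$ be its radical, and let $e_S$ be a primitive idempotent belonging to a simple module $S$. Call $S$ \emph{thin} if $\rr e_S\rr=0$. There is a non-projective simple injective module $S_0$. It is thin, since $\rr e_{S_0}=0$.

Let $S$ be thin and not projective. Choose a quotient $U$ of $P(S)$ of length two, and let $T$ be its socle. The module $I(T)$ contains $U$, so it is not simple. Hence it is projective, with unique maximal submodule $I(T)\rr$. Now $Ue_S\rr\neq0$, whereas $I(T)\rr e_S\rr=0$. It follows that $U=I(T)$. So $P(S)\cong I(T)$ has length two. By duality, $\rr e_T$ is a simple left module with $\rr e_T=e_S\rr e_T$. Therefore $\rr e_T\rr\subseteq e_S\rr^2=0$, and $T$ is thin.

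We obtain simple modules $S_0,S_1,\dots$ such that $P(S_i)\cong I(S_{i+1})$ has length two as long as $S_i$ is not projective. They are pairwise non-isomorphic, because $S_{i+1}$ determines $S_i$ and only $S_0$ is injective. So the sequence ends at a projective $S_m$. All composition factors of the projective covers and injective envelopes of $S_0,\dots,S_m$ lie in this list. As $\La$ is connected, there are no other simple modules. Hence all indecomposable projective and injective modules have length at most two, as required.
\end{proof}

\begin{theorem}\label{classification}
Let $\M$ be an $n\Z$-cluster tilting subcategory of $\mmod\La$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\Phi$ is full, dense and objective, that is, it induces an equivalence $\CS(\M)/\CU\simeq\mmod\uM$.
\item[$(ii)$] $\Phi$ is dense.
\item[$(iii)$] Every block of $\La$ is self-injective or a Nakayama algebra with radical square zero.
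\end{itemize}
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$. Let $I$ be an indecomposable injective module that is not projective. By Lemma \ref{blocks}, it suffices to show that $I$ is simple. By Theorem \ref{dense}, the simple top $S_I$ of $\uM(-,I)$ is injective. So $S_I\cong D\uM(I,-)$. Put $Z=\tau_nI$. Then \eqref{duality} gives $\Ext^n_\La(-,Z)|_\M\cong S_I$.

Let $0\to Z\to I^0\to\cdots\to I^{n-1}\to W\to0$ be the beginning of the minimal injective resolution of $Z$. We have $W=\Om^{-n}Z\in\M$, so
\[\M(-,I^{n-1})\lrt\M(-,W)\lrt S_I\lrt0\]
is a projective presentation. The map $I^{n-1}\to W$ has essential kernel, so it is radical. Hence $\M(-,W)\to S_I$ is a projective cover. This shows that $W\cong I$, so $W$ is injective.

We compute $W$ in a second way. Let $P_\bullet$ be the minimal projective resolution of $I$, and put $\nu=D\Hom_\La(-,\La)$. Since $\Ext^i_\La(I,\La)=0$ for $0<i<n$, the sequence
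\[0\lrt Z\lrt\nu P_n\lrt\cdots\lrt\nu P_1\lrt\nu P_0\lrt\nu I\lrt0\]
is exact. The maps $\nu P_i\to\nu P_{i-1}$ are radical maps between injective modules, so they vanish on the socles. Thus $\nu P_n,\dots,\nu P_1$ are the first $n$ terms of the minimal injective resolution of $Z$, and $W$ is isomorphic to the image of $\nu P_1\to\nu P_0$. Being injective, this image has a complement in $\nu P_0$. The complement corresponds to a summand $P'$ of $P_0$ such that the component $P_1\to P'$ is zero. Then $P'$ is a summand of $I$, so $P'=0$. We conclude that $\nu I=0$, that is, $\Hom_\La(I,\La)=0$.

Consequently $\M(I,-)=\uM(I,-)$ is a simple functor. In other words, every radical morphism from $I$ to an object of $\M$ is zero. Applying this to $I\to I/\soc I\to I(I/\soc I)$ shows that $I$ is simple.

$(iii)\Rightarrow(i)$. All categories and functors involved decompose along the blocks, so we may assume that $\La$ is connected. If $\La$ is self-injective, the conditions of Theorems \ref{dense}, \ref{full} and \ref{objective} hold trivially.

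Let $\La$ be a Nakayama algebra with radical square zero. An indecomposable module is simple or projective-injective. So $\mmod\uM$ and $\mmod\oM$ are semisimple, and every non-injective indecomposable module has a projective injective envelope. An indecomposable object of $\mmod\oM$ has the form $\oM(-,X)$ with $X$ simple, and it is nonzero at $\La$ only if $X$ is projective. Thus Theorems \ref{dense} and \ref{full} show that $\Phi$ is dense and full. It is objective by Corollary \ref{objcor}.
\end{proof}

Together with Theorem \ref{syzygy}, this identifies the cases in which the whole picture of \cite{AHS} survives.

\begin{corollary}
Let $\M$ be an $n$-cluster tilting subcategory of $\mmod\La$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\Phi$ is full, dense and objective, and all complexes \eqref{complex} are exact.
\item[$(ii)$] $\M$ is $n\Z$-cluster tilting, and every block of $\La$ is self-injective or a Nakayama algebra with radical square zero.
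\end{itemize}
\end{corollary}

We close with examples over a field. They show that the three properties of $\Phi$ are independent, and that the hypotheses in Theorem \ref{classification} and Corollary \ref{bare}$(ii)$ are needed. Cluster tilting subcategories of these kinds are studied systematically in \cite{V1,V2,DI}. We verify the ones that we use directly.

\begin{example}\label{nakayama}
Consider a linear Nakayama algebra with simple modules $1,2,\dots$, and let $[a,b]$ be the uniserial module with socle $a$ and top $b$. Write $[p(b),b]$ for the projective module with top $b$. The lengths of these projective modules form the Kupisch series. There is a nonzero map $[a,b]\to[c,d]$ if and only if $a\leq c\leq b\leq d$. For non-projective $[a,b]$ we have $\Om[a,b]=[p(b),a-1]$, and therefore
\[\Ext^1_\La([a,b],[c,d])\neq0\iff p(b)\leq c\leq a-1\leq d<b.\]
For each of three algebras, let $\M$ be the additive closure of $\La$ and the modules $X$ in the table. The last two columns list the indecomposable $Y$ with $\Ext^i_\La(X,Y)\neq0$, for $0<i<n$.

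\begin{center}
\small
\begin{tabular}{l|l|l|l}
Kupisch series & $X$ & $i=1$ & $i=2$\\ \hline
(A) $(1,2,3,3)$ & $[3,4]$ & $[2,2],[2,3]$ & \\
$n=2$ & $[4,4]$ & $[2,3],[3,3]$ & \\ \hline
(B) $(1,2,3,3,3,3,2,2)$ & $[5,5]$ & $[3,4],[4,4]$ & $[2,2],[2,3]$\\
$n=3$ & $[5,6]$ & $[4,4],[4,5]$ & $[2,3],[3,3]$\\
 & $[8,8]$ & $[7,7]$ & $[6,6]$\\ \hline
(C) $(1,2,3,3,4,4,4,3,3,3,2)$ & $[5,6]$ & $[3,4],[3,5],[4,4],[4,5]$ & $[2,2],[2,3]$\\
$n=3$ & $[5,7]$ & $[4,4],[4,5],[4,6]$ & $[2,3],[3,3]$\\
 & $[7,8]$ & $[6,6],[6,7]$ & $[3,5],[4,5],[5,5]$\\
 & $[9,10]$ & $[8,8],[8,9]$ & $[6,7],[7,7]$\\
 & $[11,11]$ & $[10,10]$ & $[8,9],[9,9]$
\end{tabular}
\end{center}

In each case the listed modules $Y$ are exactly the indecomposables outside $\M$, and $D\La\in\M$. So $\M$ is $n$-cluster tilting. All three algebras are QF-3. The non-injective indecomposable projective modules are supported on $\{1,2,3,4\}$, while the other non-injective indecomposables of $\M$ are supported away from this set. So $\oM$ is the product of its projective part and a complement. By Theorem \ref{full}$(iii)$, $\Phi$ is full in all three cases.

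(A) The global dimension is two. By Corollary \ref{objcor} and Theorem \ref{classification}, $\Phi$ is \emph{full and objective but not dense}.

(B) Up to scalars, the only nonzero radical morphism between indecomposables of $\uM$ is $[5,5]\to[5,6]$. So $\uM(-,D\La)$ is the sum of a simple injective functor and the projective-injective representation of a quiver of type $\mathbb{A}_2$. All its quotients are injective, so $\Phi$ is dense. The only indecomposable of $\M$ that is neither projective nor injective is $[5,5]$, and it has no nonzero map to $\La$. Hence the module $N_0$ in Theorem \ref{objective} is always projective. Thus $\Phi$ is \emph{full, dense and objective}, although $\La$ does not satisfy Theorem \ref{classification}$(iii)$.

(C) The map $[5,7]\to[7,8]$ factors through the projective module $[6,8]$. So the only nonzero radical morphism between indecomposables of $\uM$ is $[5,6]\to[5,7]$, and $\Phi$ is dense as in (B). Take $C=[7,8]$. The minimal right $\M$-approximation of $\Om C=[6,6]$ has source $[5,6]$. Thus $K_C=[5,5]$, whose injective envelope $[5,7]$ is not projective. So $\Phi$ is \emph{full and dense but not objective}.
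\end{example}

\begin{example}
Let $\La$ be the radical square zero algebra of the quiver $1\rightleftarrows2\rightleftarrows3$. Its separated quiver consists of two quivers of type $\mathbb{A}_3$. So it has nine indecomposable modules: three simple, three projective and three injective. The syzygies of the injective modules $I_1,I_2,I_3$ are $S_3,S_2,S_1$. Their inclusions into $P_2$, $P_1\oplus P_3$, $P_2$ are left $\add\La$-approximations. Hence $\Ext^1_\La(D\La,\La)=0$, while $\Ext^1_\La(D\La,S)\neq0$ for every simple $S$. So $\M=\add(\La\oplus D\La)$ is $2$-cluster tilting.

A radical map between injective modules factors through a semisimple module. That module embeds in a projective one, so the map factors through a projective module. Thus $\mmod\uM$ is semisimple and $\Phi$ is dense. Each $\Om C$ is semisimple, hence a quotient of an injective module, so its right $\add D\La$-approximation is a right $\M$-approximation. There is no nonzero projective-injective module. It follows that $N_0=0$ for all $C$, and that $\La$ is not QF-3. So $\Phi$ is \emph{dense and objective but not full}.

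Here \eqref{formula} holds because $\unmod\uM=0$, although $\Om^2I_1=S_2\notin\M$.
\end{example}

\begin{example}
Let $n\geq2$ and $m=3n-1$. Let $\La$ be the connected self-injective Nakayama algebra with $m$ simple modules and Loewy length three. Label its non-projective indecomposables by $\Z/2m$, so that $2i$ is the simple module $S_i$ and $2i+1$ has socle $S_i$ and top $S_{i+1}$. Then $\Om x=x-3$, and $\underline{\Hom}_\La(x,y)\neq0$ if and only if $y\in\{x,x+1\}$.

For $t\in\{1,4\}$, let $\M_t$ be the additive closure of $\La$ and the modules $x\equiv0,t\pmod m$. A module $y$ satisfies $\Ext^i_\La(x\oplus(x+m),y)\neq0$ for some $0<i<n$ if and only if
\[y-x\equiv3k-1\ \text{ or }\ 3k\pmod m\quad\text{for some }1\leq k\leq n-1.\]
For $x=0$ the remaining residues are $0,1,4,\dots,3n-2$. Among these, $x=t$ leaves exactly $0$ and $t$. So $\M_t$ is $n$-cluster tilting.

The category $\mmod\uM_1$ is hereditary and not semisimple. So $\Om^n_{\uM_1}=0$, while $\underline{\Phi}\neq0$ by density. Thus \eqref{formula} can fail over a self-injective algebra for every $n\geq2$.

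For $n\geq3$, the category $\mmod\uM_4$ is semisimple, so \eqref{formula} holds. However, $\Om^n(4)\equiv3\pmod m$, so $\M_4$ is not $n\Z$-cluster tilting. Hence Corollary \ref{bare}$(ii)$ does not extend to any $n\geq3$.
\end{example}

\end{document}
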